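# A short proof of optimal list recovery with polynomial randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech and Mosheiff proved that codes with the list-recovery parameters of a plain random code can be sampled with polynomially many random bits. We give a one-page proof of their theorem in its full parameter range. The proof consists of one pairwise-independence lemma and the usual union bound, and it relies on no cited result. It also gives an injective encoder and a smaller failure probability. In an independent supplement, we give a short analysis of the original alphabet-permutation ensemble.

## 1. The theorem

Fix positive integers $q,\ell,L,n$ with $\ell<q$, and reals $0\le\rho\le 1-\ell/q$ and $\eta>0$. Let $\Sigma=\{0,\dots,q-1\}$. For a tuple $Z=(Z_1,\dots,Z_n)$ of $\ell$-element subsets of $\Sigma$, put
$$B_Z=\{v\in\Sigma^n:\ v_j\notin Z_j\text{ for at most }\rho n\text{ indices }j\}.$$
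A code is *$(\rho,\ell,L)$-list-recoverable* if every $B_Z$ contains at most $L$ codewords. (Lists with fewer than $\ell$ elements can be padded.) Set
$$h=\rho\log_q\frac{q-\ell}{\rho}+(1-\rho)\log_q\frac{\ell}{1-\rho},\qquad R=1-h-\frac{\log_q\binom q\ell+\frac1n}{L+1}-\eta,$$
where the first term of $h$ is $0$ if $\rho=0$.

Assume that $k=Rn\log_2q$ is an integer. If $k=0$, a single fixed word is a suitable code, so we take $k\ge1$. Since $h\ge 0$, we then have $0<R<1$ and $\eta<1$.

**Theorem A** (Komech–Mosheiff [KM, Main Theorem]). *Suppose that $L>\ell$, $\eta\ge \frac2n\log_q(2n/\ln2)$ and $\delta>0$. There is a random code of rate $R$ in $\Sigma^n$, sampled with $O(nk(\ell\log q+\log\frac1\delta))$ random bits, that fails to be $(\rho,\ell,L)$-list-recoverable with probability at most*
$$\sqrt2\,k\,q^{-\eta n/2}+c\,\delta nk\,q^{4\ell},$$
*where $c$ is a universal constant.*

We prove the following stronger statement.

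**Theorem 1.** *For all parameters as in the first two paragraphs, there is a random injective encoder $\{0,1\}^k\to\Sigma^n$, sampled with*
$$(2k+1)\,\lceil 2(\ell+3)n\log_2q\rceil=O(nk\ell\log q)$$
*random bits, whose image fails to be $(\rho,\ell,L)$-list-recoverable with probability at most*
$$q^{-\eta n(L+1)}+q^{-n}\le 2q^{-\eta n}.$$
*Sampling and encoding take time $\mathrm{poly}(n,\ell,\log q)$.*

Theorem 1 implies Theorem A with $c=1$. Indeed, Theorem A is vacuous for $\delta\ge1$, and for $\delta<1$ our number of bits is within its budget. Its hypothesis on $\eta$ says that $q^{\eta n/2}\ge 2n/\ln 2>2$, so $2q^{-\eta n}\le q^{-\eta n/2}$.

### Previous work

Plain random codes attain this rate and list size by a union bound, but they use exponentially many random bits. Over large alphabets, linear codes at gap $\varepsilon$ from capacity need $L\ge \ell^{\Omega(R/\varepsilon)}$ [LS], whereas random codes have $L=O(\ell/\varepsilon)$. See [BCPZ] for the exact large-alphabet tradeoff and for barriers to explicit constructions.

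The only earlier proof we know that covers the whole range of Theorem A with an efficient ensemble is that of [KM]. It has three parts:

1. The potential method of Guruswami, Håstad, Sudan and Zuckerman [GHSZ] and of Li and Wootters [LW] is adapted to "mixing" distributions of permutations. The potential is tracked along a nonlinear sequence of thresholds, with a shifted Markov inequality at each step.
2. The randomness is reduced using the almost independent permutations of Kaplan, Naor and Reingold [KNR].
3. A theorem of Alon and Lovett [AL] converts almost independence into exact independence.

There is also the standard derandomization by $(L+1)$-wise independent codewords, which costs $O(Ln\log q)$ bits. This suffices when $L=O(k\ell)$, and in particular for constant $L$. It does not cover the whole range, even if one first lowers $L$ to $O(\ell/\eta)$. For example, fix $q,\ell$ and take $k\approx\sqrt n$, $L=n$, $\eta=\Theta(\log n/n)$ and $\delta=n^{-3}$. The cost is then of order $n^2/\log n$, against a budget of $O(n^{3/2}\log n)$.

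### What is new

The contribution is the proof in Section 2, together with the improvements stated in Theorem 1. That proof uses none of the three parts above and has no case distinctions.

The idea is that the union bound for a plain random code depends only on the distribution of one counter, the number of codewords in a fixed $B_Z$. Nisan's generator [Nis] preserves that distribution accurately enough within the randomness budget. The generator and the halving argument are Nisan's. Testing a counter through its Fourier transform is a standard device, used for example by Gopalan, Kane and Meka [GKM]. We prove everything we need from these ideas.

The codes of Section 2 are not alphabet-permutation codes, and Theorem A does not require them to be. Section 3 treats that ensemble separately and is not needed for Theorem 1.

## 2. Proof of Theorem 1

### Notation

Let $W=\binom q\ell^n$ be the number of tuples $Z$, and let $t=(qW)^{1/(L+1)}$. The definition of $R$ says exactly that
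$$2^k\,q^{(h-1)n}\,t=q^{-\eta n}.\tag{1}$$

We also use the standard volume bound
$$|B_Z|\le q^{hn}.\tag{2}$$
To see it, give mass $(1-\rho)/\ell$ to each symbol in $Z_j$ and mass $\rho/(q-\ell)\le(1-\rho)/\ell$ to each other symbol. Under the product of these $n$ probability distributions, every word of $B_Z$ has mass at least $q^{-hn}$.

We write $\langle f\rangle$ for the average of a function $f$ over its finite domain.

### The code

Let $d=\lfloor n\log_2q\rfloor\ge k$. Regard $\{0,1\}^d$ as a subset of $\Sigma^n$ by rewriting $d$-bit integers in base $q$. Let $F$ be the field with $2^m$ elements, where $m=\lceil2(\ell+3)n\log_2q\rceil$, and write its elements as $m$-bit strings.

Choose $x_0,a_1,b_1,\dots,a_k,b_k\in F$ uniformly and independently. This takes $(2k+1)m$ bits. Put $A_i(x)=a_ix+b_i$. For $z\in\{0,1\}^k$, let
$$A^z=A_k^{z_k}\circ\dots\circ A_1^{z_1},$$
where $A_i^0$ is the identity and $A_i^1=A_i$. Define
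$$y_z=A^z(x_0),\qquad \mathrm{Enc}(z)=(z,\ \text{the first }d-k\text{ bits of }y_z)\in\{0,1\}^d\subseteq\Sigma^n.$$

The encoder is injective, so the rate is exactly $R$. Encoding takes at most $k$ affine operations in $F$ and one change of base. (A representation of $F$ can be found in deterministic polynomial time [Sho]. This matters only for the running time.)

### The lemma

**Lemma 2.** *For each $z\in\{0,1\}^k$, fix a function $g_z:F\to\mathbb C$ with $|g_z|\le1$. Put $G(x)=\prod_z g_z(A^z(x))$. Then*
$$\mathbb E_{A_1,\dots,A_k}\Big|\langle G\rangle-\prod_z\langle g_z\rangle\Big|\le(2^k-1)\,2^{-m/2}.$$

*Proof.* We use induction on $k$, with $F$ fixed. For $k=0$ both sides are zero.

For $k\ge1$, split both products according to the bit $z_1$:
$$G(x)=G_0(x)\,G_1(A_1(x)),\qquad \prod_z\langle g_z\rangle=P_0P_1.$$
Here $G_s$ and $P_s$ are the corresponding products for the $k-1$ maps $A_2,\dots,A_k$ and the functions $g_z$ with $z_1=s$.

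Condition on $A_2,\dots,A_k$, which fixes $G_0$ and $G_1$. For $x\ne x'$, the pair $(A_1(x),A_1(x'))$ is uniform on $F^2$. So $\langle G\rangle$ is an average of $2^m$ pairwise independent random variables of modulus at most $1$. Its mean is $\langle G_0\rangle\langle G_1\rangle$ and its variance is at most $2^{-m}$. By Cauchy–Schwarz,
$$\mathbb E\,\big|\langle G\rangle-\langle G_0\rangle\langle G_1\rangle\big|\le2^{-m/2}.$$

Since the numbers $\langle G_s\rangle$ and $P_s$ have modulus at most $1$,
$$\big|\langle G_0\rangle\langle G_1\rangle-P_0P_1\big|\le|\langle G_0\rangle-P_0|+|\langle G_1\rangle-P_1|.$$
By the induction hypothesis, the total expected error is at most $\big(1+2(2^{k-1}-1)\big)2^{-m/2}=(2^k-1)2^{-m/2}$. ∎

### The union bound

Fix $Z$. For each message $z$, let
$$S_z=\{y\in F:\ (z,\ \text{the first }d-k\text{ bits of }y)\in B_Z\},\qquad p_z=|S_z|/|F|.$$
The number of codewords in $B_Z$ is $N=\#\{z:y_z\in S_z\}$. Let $N^*$ be the same count when the $y_z$ are replaced by independent uniform elements of $F$.

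*The independent count.* By (2), the inequality $2^d\ge q^n/2$, and (1),
$$\sum_zp_z\le\frac{|B_Z|}{2^{d-k}}\le 2\cdot2^kq^{(h-1)n}=\frac{2q^{-\eta n}}{t}.$$
Take a union bound over sets of $L+1$ messages. Since $t^{L+1}=qW$ and $2^{L+1}/(L+1)!\le2\le q$, we get
$$\Pr[N^*>L]\le\frac{(\sum_zp_z)^{L+1}}{(L+1)!}\le\frac{q^{-\eta n(L+1)}}{W}.\tag{3}$$

*Comparing the two counts.* Consider the polynomial
$$Q(w)=\mathbb E\,w^N-\mathbb E\,w^{N^*}=\sum_{j=0}^{2^k}\big(\Pr[N=j]-\Pr[N^*=j]\big)w^j.$$
For a complex number $w$ with $|w|=1$, let $g_z$ equal $w$ on $S_z$ and $1$ elsewhere. Then $w^N=G(x_0)$, so $\mathbb E\,w^N=\mathbb E\langle G\rangle$. Also $\mathbb E\,w^{N^*}=\prod_z\langle g_z\rangle$. Lemma 2 therefore gives $|Q(w)|\le2^k2^{-m/2}$.

The $j$-th coefficient of $Q$ is the average of $w^{-j}Q(w)$ over the unit circle, so it obeys the same bound. Summing over $L<j\le2^k$ gives
$$\Pr[N>L]\le\Pr[N^*>L]+4^k2^{-m/2}.\tag{4}$$

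*Conclusion.* Combine (3) and (4), and sum over the $W$ tuples $Z$. Since $W\le q^{\ell n}$, $4^k\le q^{2n}$ and $2^{m/2}\ge q^{(\ell+3)n}$, the failure probability is at most
$$q^{-\eta n(L+1)}+W4^k2^{-m/2}\le q^{-\eta n(L+1)}+q^{-n}.$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Supplement: the original ensemble

Let $D$ be a distribution on permutations of $\Sigma$. Let $\tau_1,\dots,\tau_k:\Sigma^n\to\Sigma^n$ act coordinatewise, using $kn$ independent samples from $D$. The *alphabet-permutation code* of [KM] is $C_k$, where
$$C_0=\{0^n\},\qquad C_i=C_{i-1}\uplus\tau_i(C_{i-1}).$$
As in [KM], these are multisets, and codewords are counted with multiplicity.

We keep the exponential potential of [GHSZ, LW, KM], whose earlier history is described in [DLM+], and make two changes. Taking its logarithm replaces the step-by-step tail estimates by a single Markov inequality. Rescaling it absorbs imperfect mixing, so [AL] is not needed. Related tail bounds for potentials that square in expectation appear in the work of Jaber, Kumar and Zuckerman on linear hashing [JKZ].

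**Proposition 3.** *Let $\gamma\ge 1$, and suppose that $\Pr_{\pi\sim D}[\pi(X)=Y]\le\gamma/\binom q\ell$ for all $\ell$-element sets $X,Y\subseteq\Sigma$. Then $C_k$ fails to be $(\rho,\ell,L)$-list-recoverable with probability at most $\gamma^nq^{-\eta n}/\ln2$.*

*Proof.* With $W$ and $t$ as in Section 2, put
$$f_i(Z)=t^{|C_i\cap B_Z|}-1\ge0,\qquad \Phi_i=1+\gamma^n\langle f_i\rangle\ge1.$$
Since $\tau_i^{-1}(B_Z)=B_{\tau_i^{-1}Z}$, we have
$$f_i(Z)=f_{i-1}(Z)+f_{i-1}(\tau_i^{-1}Z)+f_{i-1}(Z)\,f_{i-1}(\tau_i^{-1}Z).$$
The map $\tau_i$ permutes the tuples, so each of the first two terms averages to $\langle f_{i-1}\rangle$ over $Z$. For the third term, $\tau_i^{-1}Z$ takes each value with probability at most $\gamma^n/W$. Hence
$$\mathbb E[\Phi_i\mid C_{i-1}]\le1+\gamma^n\big(2\langle f_{i-1}\rangle+\gamma^n\langle f_{i-1}\rangle^2\big)=\Phi_{i-1}^2.$$
By the conditional Jensen inequality, $\mathbb E\ln\Phi_i\le2\,\mathbb E\ln\Phi_{i-1}$.

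By symmetry and (2), the fraction of tuples $Z$ with $0^n\in B_Z$ is at most $q^{(h-1)n}$. Using (1), we obtain
$$\mathbb E\ln\Phi_k\le2^k\ln\Phi_0\le2^k\gamma^n\,t\,q^{(h-1)n}=\gamma^nq^{-\eta n}.$$
If some $B_Z$ contains more than $L$ codewords, then $\langle f_k\rangle\ge(qW-1)/W\ge1$, and so $\ln\Phi_k\ge\ln2$. Markov's inequality for the nonnegative variable $\ln\Phi_k$ finishes the proof. ∎

The ensemble of [KM] takes $D$ from [KNR, Theorem 5.9]. That theorem provides a random permutation, sampled with $O(\ell\log q+\log\frac1\delta)$ bits, under which the image of every $\ell$-tuple of distinct symbols is within total variation distance $\delta$ of a uniform such tuple. For this $D$ we may take $\gamma=1+\delta q^\ell$.

If $\delta nkq^{4\ell}\ge1$, the bound of Theorem A with $c=1$ is vacuous. Otherwise $\gamma^n\le e^{\delta nq^\ell}\le e^{1/8}<2$. Under Theorem A's hypothesis on $\eta$, Proposition 3 then bounds the failure probability by
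$$\frac{2}{\ln2}\,q^{-\eta n}\le q^{-\eta n/2}.$$
This recovers Theorem A for the original ensemble as well.
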